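\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gS}{\operatorname{ga\text{-}S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rs}{\mathord{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\Large SPLITTING CHAINS, MEASURABLE CARDINALS AND STABILITY SPECTRA FOR TAME ABSTRACT ELEMENTARY CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an abstract elementary class with a monster model which is stable in a cardinal $\lambda<\lambda^{\aleph_0}$ has no splitting chains of length $\omega$ in $\lambda$. No locality or continuity assumption is needed. If the class is $\aleph_0$-tame with countable L\"owenheim--Skolem number, it follows that it is stable in every $\mu\geq\lambda$; for such classes we also obtain the eventual stability spectrum theorem in ZFC. For arbitrary tame classes, the assertion that stability in one $\lambda<\lambda^{\aleph_0}$ implies stability on a tail is independent of ZFC, provided a measurable cardinal is consistent. Given a proper class of Ramsey cardinals, it holds exactly when there are no measurable cardinals.
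\end{abstract}

\section{\large\textnormal{INTRODUCTION}}

A first-order theory $T$ that is stable in a single cardinal $\lambda\geq|T|$ with $\lambda^{\aleph_0}>\lambda$ is stable in every larger cardinal. This is one case of Shelah's stability spectrum theorem, according to which, from the first stability cardinal on, $T$ is $\mu$-stable just when $\mu^{<\kappa(T)}=\mu$. Ever since Grossberg and VanDieren isolated tameness in \cite{grva}, one would have liked the same theorem for tame abstract elementary classes (AECs) with amalgamation. The obstacle is that a Galois type over the union of a short chain need not be determined by its restrictions to the members of the chain.

The known results work around this obstacle in various ways. Baldwin, Kueker and VanDieren \cite{bkv} prove that an $\aleph_0$-tame, $\aleph_0$-stable class is stable in each $\aleph_n$, but assume $\omega$-locality in order to reach $\aleph_\omega$. Lieberman \cite{lieb} shows that a $\chi$-tame class stable in some $\lambda\geq\chi$ with $\lambda^{\aleph_0}>\lambda$ is stable in $\mu$, provided it is stable cofinally below $\mu$ and $\cf(\mu)>\lambda$. Vasey \cite{vas16} reaches small cofinalities by assuming that there are no long splitting chains. Boney \cite[Section 6]{boney} proves a dichotomy that yields stability on a tail when types are determined by their finite restrictions, and Shelah and Vasey \cite{shva} use a locality hypothesis of the same kind to get superstable behavior from $\aleph_0$-stability. With tameness alone, the strongest result is that of \cite{vas18}: under the singular cardinal hypothesis, a large $\mu$ is a stability cardinal if and only if $\cf(\mu)$ lies in a certain class $\underline\chi(\K)$ of regular cardinals. That paper asks for a description of the spectrum in ZFC, and leaves open whether $\underline\chi(\K)$ can have gaps.

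We prove here that stability in $\lambda<\lambda^{\aleph_0}$ by itself excludes splitting chains of length $\omega$ (Theorem~\ref{omega}). Lieberman's condition $\cf(\mu)>\lambda$ can therefore be replaced by ``$\cf(\mu)=\aleph_0$ or $\cf(\mu)>\chi$'' (Theorem~\ref{transfer}). When $\chi=\aleph_0$ nothing is left of it, and the class is stable in all $\mu\geq\lambda$. This removes $\omega$-locality from the theorem of \cite{bkv}, and leads to the eventual spectrum theorem for such classes, in ZFC and in its first-order form (Theorem~\ref{countable} and Corollary~\ref{spectrum}).

It is natural to expect that the remaining cofinalities, those between $\aleph_1$ and $\chi$, can be handled too. In general they cannot. From a measurable cardinal we construct a tame class that is stable in some $\lambda<\lambda^{\aleph_0}$ and unstable in arbitrarily large cardinals, so that $\underline\chi(\K)$ has a gap (Corollary~\ref{gap}). Conversely, if there is a Ramsey cardinal above $\lambda$, any such example requires a measurable cardinal $\leq\chi$ (Theorem~\ref{nomeas}).

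\section{\large\textnormal{PRELIMINARIES}}

We refer to \cite{baldwin} for background. Throughout, $(\K,\prec)$ is an AEC with amalgamation, joint embedding and arbitrarily large models, in a signature of size at most $\LS(\K)$. We work in a monster model $\C$. A type over $M$ is an orbit of $\Aut_M(\C)$ on $\C$, and $\gS(M)$ is the set of these orbits. In particular, it makes sense to say that types over different models are disjoint. The image $f[p]$ of $p\in\gS(M)$ under an automorphism depends only on $f\rs M$.

For $\lambda\geq\LS(\K)$, the class is \emph{$\lambda$-stable} if $|\gS(M)|\leq\lambda$ for all $M\in\K_\lambda$. It is \emph{$\chi$-tame} if distinct types over a model differ over a strong submodel of size at most $\chi$. In saying that $\K$ is $\chi$-tame we always require $\chi\geq\LS(\K)$.

We write $\kappa(\lambda)$ for the least $\kappa$ with $\lambda^\kappa>\lambda$. It is regular, $\kappa(\lambda)\leq\lambda$, and $\lambda^{<\kappa(\lambda)}=\lambda$.

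\begin{defn}
Let $M\prec N$ with $|M|\geq\LS(\K)$. We call $N$ \emph{universal over} $M$ if every extension of $M$ of size $|M|$ embeds into $N$ over $M$. A \emph{universal chain} is an increasing chain $(M_i)$, not necessarily continuous, in which each $M_{i+1}$ is universal over $M_i$.
\end{defn}

Universality of $N$ over $M$ is preserved by enlarging $N$ and by shrinking $M$. We will use the following results.

\begin{fact}\label{facts}
\begin{enumerate}
\item \cite[II.1.16]{shbook} If $\lambda\geq\LS(\K)$ and $(M_i)_{i\leq\lambda}$ is a continuous chain in $\K_\lambda$ in which $M_{i+1}$ realizes all types over $M_i$, then $M_\lambda$ is universal over $M_0$. So if $\K$ is $\lambda$-stable, every model in $\K_\lambda$ has a universal extension in $\K_\lambda$.
\item \cite[II.1.14]{shbook} If $M$ is $\rho$-saturated, $\rho>\LS(\K)$, and $N\prec M$, then every extension of $N$ of size less than $\rho$ embeds into $M$ over $N$.
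\item If $\K$ is $\chi$-tame and stable in $\lambda\geq\chi$, it is stable in $\lambda^+$ \cite{bkv} and in every $\mu$ with $\mu^\lambda=\mu$ \cite{grva} (see also \cite[Theorem 12.10]{baldwin}).
\end{enumerate}
\end{fact}

The following variant of splitting is convenient.

\begin{defn}
A type $p\in\gS(M)$ \emph{splits} over $N\prec M$ if there are $P\prec M$ and $f\in\Aut_N(\C)$ with $f[P]\prec M$ and $f[p\rs P]\neq p\rs f[P]$. We call $P$ and $f[P]$ \emph{witnesses}.
\end{defn}

In this situation the orbits $p$ and $f[p]$ are disjoint, and $p$ splits over every strong submodel of $N$. If $\K$ is $\chi$-tame, the witnesses can be taken of size at most $\chi$. A type that $\mu$-splits in the sense of \cite{sh394} splits in our sense, so our nonsplitting conclusions hold for the usual notion as well.

\begin{lemma}\label{unique}
Let $\K$ be $\lambda$-tame, and let $N\prec N'\prec M$ with $N\in\K_\lambda$ and $N'$ universal over $N$. If $p,q\in\gS(M)$ do not split over $N$ and agree on $N'$, then $p=q$.
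\end{lemma}
\begin{proof}
Given $P\prec M$ of size at most $\lambda$, take $f\in\Aut_N(\C)$ with $f[P]\prec N'$. Then $f[p\rs P]=p\rs f[P]=q\rs f[P]=f[q\rs P]$.
\end{proof}

\begin{defn}
Let $\K$ be $\lambda$-stable and let $\delta\leq\lambda$ be regular. We write $\LC(\lambda,\delta)$ if, for every universal chain $(M_i)_{i<\delta}$ in $\K_\lambda$, no type over $\bigcup_{i<\delta}M_i$ splits over every $M_i$.
\end{defn}

It is enough to test this on one chain, by the usual uniqueness argument for limit models.

\begin{lemma}\label{onechain}
If $\LC(\lambda,\delta)$ fails, then every universal chain of length $\delta$ in $\K_\lambda$ has a type over its union that splits over all its members.
\end{lemma}
\begin{proof}
Let $(N_i)$ and $p$ witness the failure, and let $(M_i)$ be another such chain. Go back and forth, using universality at each step and taking unions at limits. This gives an isomorphism $f$ between the unions with $f[N_i]\prec M_{i+1}\prec f[N_{i+1}]$ for all $i$. Then $f[p]$ splits over every $M_i$.
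\end{proof}

\section{\large\textnormal{STABILITY AND SPLITTING CHAINS}}

In this section $\K$ is $\lambda$-stable, and tameness is assumed only where stated. We start with a form of Shelah's tree argument \cite[3.3]{sh394}.

\begin{lemma}\label{tree}
Let $\kappa\leq\lambda$ be infinite and $\nu^{<\kappa}\leq\lambda<\nu^\kappa$. There is no increasing chain $(N_i)_{i<\kappa}$ in $\K_\lambda$, with a type $p$ over its union, such that for each $i$ there are $h_{i,\xi}\in\Aut_{N_i}(\C)$, $\xi<\nu$, for which the orbits $h_{i,\xi}[p\rs N_{i+1}]$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose there is. Define automorphisms $g_\eta$ for $\eta\in\nu^{\leq\kappa}$ so that $g_\eta$ agrees with $g_{\eta\rs i}$ on $N_i$. Start with the identity, and put $g_{\eta^\frown\xi}=g_\eta h_{i,\xi}$ when $\eta$ has length $i$. When $\eta$ has limit length $j$, let $g_\eta$ extend $\bigcup_{i<j}g_{\eta\rs i}\rs N_i$.

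Let $M\in\K_\lambda$ contain $g_\eta[N_i]$ for all $i<\kappa$ and $\eta\in\nu^i$, and let $a$ realize $p$. If $\eta,\eta'\in\nu^\kappa$ first differ at $i$, then $g_{\eta\rs(i+1)}[p\rs N_{i+1}]$ is a type over a submodel of $M$ that contains $g_\eta(a)$ but not $g_{\eta'}(a)$. So there are $\nu^\kappa>\lambda$ types over $M$.
\end{proof}

\begin{cor}[Shelah]\label{base}
If $\K$ is $\lambda$-tame and $|M|\geq\lambda$, then for each $p\in\gS(M)$ there is $N\prec M$ in $\K_\lambda$ over which $p$ does not split.
\end{cor}
\begin{proof}
Otherwise let $\kappa$ be least with $2^\kappa>\lambda$, and build a chain $(N_i)_{i<\kappa}$ of submodels of $M$ of size $\lambda$ in which $N_{i+1}$ contains witnesses for splitting over $N_i$. This contradicts Lemma~\ref{tree} with $\nu=2$.
\end{proof}

Along a universal chain, two disjoint conjugates can be multiplied into $\lambda$ many.

\begin{lemma}\label{weak}
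There is no universal chain $(N_i)_{i<\kappa(\lambda)}$ in $\K_\lambda$, with a type $p$ over its union, such that $p\rs N_{i+1}$ splits over $N_i$ for every $i$.
\end{lemma}
\begin{proof}
We show that the chain $(N_{2i})$ would contradict Lemma~\ref{tree} with $\nu=\lambda$. Fix $i$, let $q=p\rs N_{2i+2}$, and take $f\in\Aut_{N_{2i+1}}(\C)$ with $q\cap f[q]=\emptyset$. By universality, $N_{2i+1}$ contains a universal chain $(P_\xi)_{\xi<\lambda}$ with $P_0=N_{2i}$.

Given $\xi$, choose $g\in\Aut_{P_\xi}(\C)$ mapping $N_{2i+2}\cup f[N_{2i+2}]$ into $P_{\xi+1}$. Then $g[q]$ and $gf[q]$ are disjoint types over submodels of $P_{\xi+1}$, so one of them is disjoint from $q\rs P_{\xi+1}$. Both are contained in the orbit $q\rs P_\xi$. Thus for one $h_{i,\xi}\in\{g,gf\}$,
$$h_{i,\xi}[q]\subseteq(q\rs P_\xi)\setminus(q\rs P_{\xi+1}).$$
The orbits $q\rs P_\xi$ decrease with $\xi$, so these sets are pairwise disjoint.
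\end{proof}

Lemma~\ref{weak} says nothing about a type whose splitting becomes visible only at the union of the chain. Such types are usually excluded by a continuity hypothesis, or by categoricity as in \cite{shvi}. Instead, we place a copy of the offending type at each cut of a densely ordered chain. Stability forces many copies to have a common extension, which then splits at successor steps.

\begin{thm}\label{omega}
If $\K$ is $\lambda$-stable and $\lambda^{\aleph_0}>\lambda$, then $\LC(\lambda,\aleph_0)$ holds.
\end{thm}
\begin{proof}
For $s\in\lambda^{<\omega}$ we choose $M_s\prec M^s$ in $\K_\lambda$ with $M^s$ universal over $M_s$. Start with any such pair. Given the pair at $s$, find inside $M^s$ a universal chain $(P_\xi)_{\xi<\lambda}$ with $P_0$ universal over $M_s$, and put
$$M_{s^\frown\xi}=P_\xi,\qquad M^{s^\frown\xi}=P_{\xi+1}.$$
For $\eta\in\lambda^\omega$, the models $M_{\eta\rs n}$ form a universal chain. Its union $M_\eta$ is contained in every $M^{\eta\rs n}$. If $\eta<\eta'$ lexicographically, with first difference at $n$, then
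\begin{equation}\label{cuts}
M_\eta\prec M^{\eta\rs(n+1)}\prec M_{\eta'\rs(n+1)}.
\end{equation}
In particular $M_{\eta'}$ is universal over $M_\eta$.

Suppose $\LC(\lambda,\aleph_0)$ fails. By Lemma~\ref{onechain}, for each $\eta$ there is $p_\eta\in\gS(M_\eta)$ that splits over every $M_{\eta\rs n}$. Extend each $p_\eta$ to a type over $M^\emptyset$. There are at most $\lambda<\lambda^{\aleph_0}$ such types, so a single $q\in\gS(M^\emptyset)$ extends $p_\eta$ for all $\eta$ in an uncountable set $X$.

The lexicographic order on $\lambda^\omega$ has no strictly decreasing sequence of length $\omega_1$: the coordinates of such a sequence would stabilize one after another, and all would have done so by a countable stage. Hence $X$ is not reverse well-ordered, and so contains a sequence $\eta_0<\eta_1<\cdots$. By (\ref{cuts}), $(M_{\eta_k})_{k<\omega}$ is a universal chain, and $q\rs M_{\eta_{k+1}}=p_{\eta_{k+1}}$ splits over $M_{\eta_k}$ for each $k$. Since $\kappa(\lambda)=\aleph_0$, this contradicts Lemma~\ref{weak}.
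\end{proof}

In particular, an $\aleph_0$-stable AEC with a monster model and $\LS(\K)=\aleph_0$ is $\aleph_0$-superstable in the sense of \cite{vas18}, whether or not it is tame.

\section{\large\textnormal{TRANSFER RESULTS}}

The passage from local character to stability is due to Vasey \cite[5.5]{vas16}. We include the short proof in our notation.

\begin{prop}\label{limit}
Let $\K$ be $\lambda$-tame and $\lambda$-stable. Let $\mu>\lambda$ be a limit of stability cardinals, and put $\delta=\cf(\mu)$. If $\delta>\lambda$, or if $\LC(\lambda,\delta)$ holds, then $\K$ is $\mu$-stable.
\end{prop}
\begin{proof}
Any model of size $\mu$ extends to the union $M$ of a chain $(M_i)_{i<\delta}$ of $\lambda^+$-saturated models whose sizes are stability cardinals in $(\lambda,\mu)$. It suffices to count the types over $M$.

We claim that for each $p\in\gS(M)$ there are $i<\delta$ and $N\prec M_i$ in $\K_\lambda$ such that $p$ does not split over $N$. For $\delta>\lambda$ this follows from Corollary~\ref{base}. Suppose $\delta\leq\lambda$ and the claim fails. Choose inductively a universal chain $N_i\prec M_i$ in $\K_\lambda$, and sets $W_i\subseteq M$ of size at most $\lambda$ containing witnesses that $p$ splits over $N_i$, so that $W_j\cap M_i\subseteq N_i$ for $j<i$. Then $\bigcup_iN_i$ contains every $W_j$, and the restriction of $p$ to it contradicts $\LC(\lambda,\delta)$.

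Suppose the same $i$ works for $p$ and $q$. Then a common $N\prec M_i$ works for both, and $M_i$ is universal over $N$. By Lemma~\ref{unique}, $p\rs M_i=q\rs M_i$ implies $p=q$. Hence $|\gS(M)|\leq\sum_{i<\delta}|\gS(M_i)|\leq\mu$.
\end{proof}

\begin{thm}\label{transfer}
Let $\K$ be $\chi$-tame and stable in some $\lambda\geq\chi$ with $\lambda^{\aleph_0}>\lambda$. Let $\mu>\lambda$, and suppose $\K$ is stable in a cofinal set of the cardinals below $\mu$. If $\cf(\mu)=\aleph_0$ or $\cf(\mu)>\chi$, then $\K$ is $\mu$-stable. In particular, $\K$ is stable in $\lambda^{+\alpha}$ for all $\alpha<\omega_1$.
\end{thm}
\begin{proof}
For successor $\mu$ use Fact~\ref{facts}(3). For limit $\mu$, by Proposition~\ref{limit} and Theorem~\ref{omega}, we need only verify $\LC(\lambda,\delta)$ for regular $\delta$ with $\chi<\delta\leq\lambda$. In a counterexample, witnesses of size at most $\chi$ for splitting over one member of the chain lie in a later member. A subchain of length $\omega$ then contradicts Lemma~\ref{weak}.
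\end{proof}

The case $\cf(\mu)>\lambda$ is the main theorem of \cite{lieb}. We next treat stability cardinals of the opposite kind.

\begin{prop}\label{closed}
Let $\K$ be $\chi$-tame and $\lambda$-stable, where $\lambda^\chi=\lambda$. Then $\K$ is stable in every $\mu\geq\lambda$ with $\mu^{<\kappa(\lambda)}=\mu$.
\end{prop}
\begin{proof}
Put $\kappa=\kappa(\lambda)>\chi$, and let $M\in\K_\mu$. Closing off in $\kappa$ steps, we find a family $\mathcal F\subseteq\K_\lambda$ of size at most $\mu$ that covers $M$ and has the following property: for any subfamily of size less than $\kappa$, some member of $\mathcal F$ is universal over all members of the subfamily. Then $M'=\bigcup\mathcal F$ is a model, and each of its subsets of size $\chi$ lies in a member of $\mathcal F$.

If some $p\in\gS(M')$ split over every member of $\mathcal F$, we could choose in $\mathcal F$ a chain contradicting Lemma~\ref{weak}. So there are $N,N'\in\mathcal F$ with $N'$ universal over $N$ and $p$ not splitting over $N$. By Lemma~\ref{unique}, the triple $(N,N',p\rs N')$ determines $p$. There are at most $\mu$ such triples.
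\end{proof}

When $\chi=\aleph_0$, these two results cover every $\lambda$.

\begin{thm}\label{countable}
Let $\K$ be $\aleph_0$-tame with $\LS(\K)=\aleph_0$. If $\K$ is $\lambda$-stable, then it is stable in every $\mu\geq\lambda$ with $\mu^{<\kappa(\lambda)}=\mu$. In particular, if $\lambda^{\aleph_0}>\lambda$ it is stable in every $\mu\geq\lambda$, and if it is $\aleph_0$-stable it is stable in all infinite cardinals.
\end{thm}
\begin{proof}
If $\lambda^{\aleph_0}=\lambda$, apply Proposition~\ref{closed}. Otherwise apply Theorem~\ref{transfer}, by induction on $\mu$.
\end{proof}

\begin{cor}\label{spectrum}
Let $\K$ be $\aleph_0$-tame with $\LS(\K)=\aleph_0$, and stable in some cardinal. There are cardinals $\kappa$ and $\lambda'$ such that, for all $\mu\geq\lambda'$, $\K$ is $\mu$-stable if and only if $\mu^{<\kappa}=\mu$.
\end{cor}
\begin{proof}
Choose a stability cardinal $\lambda'$ for which $\kappa=\kappa(\lambda')$ is as small as possible. Every stability cardinal $\mu$ has $\kappa(\mu)\geq\kappa$, and so $\mu^{<\kappa}=\mu$. The converse is Theorem~\ref{countable}.
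\end{proof}

This gives, for $\LS(\K)=\aleph_0$, the ZFC description of the eventual spectrum asked for in \cite[Question 1.1]{vas18}.

\section{\large\textnormal{SPECTRA FROM ULTRAFILTERS}}

We now show that Theorem~\ref{countable} need not extend to larger tameness cardinals. We want a class in which certain elements code sequences of vectors modulo an ultrafilter. The sequences themselves must not be coded by elements, since that would produce too many types. We hide them in a system of torsors. Torsors have been used for coding since \cite{hash}, and ultrafilters are related to locality in AECs in \cite{sh932,boun}. The examples in those papers exhibit failures of tameness or locality, whereas ours will be tame.

Fix a nonprincipal ultrafilter $U$ on an infinite cardinal $\kappa$. Let $I$ be the dual ideal, let $\chi=2^{2^\kappa}$, and put
$$D=\{(Y,i): i\in Y\in I\}.$$
The \emph{columns} of $D$ are the sets $\{Y\}\times Y$, and its \emph{rows} are the sets $D_i$ of pairs with second coordinate $i$. Let $\mathcal E$ be the family of subsets of $D$ that meet every column in a finite set. It contains all rows and singletons, and $|\mathcal E|\leq\chi$. For $e\in\mathcal E$ the set
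$$w_e=\{i<\kappa: D_i\subseteq e\}$$
is finite. Otherwise it would contain an infinite $Y\in I$, and $e$ would contain the column of $Y$.

For a vector space $V$ over $\mathbb F_2$, let $V^{(e)}$ be the group of finitely supported functions $e\to V$. Let $\Gamma(V)$ be the group of functions $D\to V$ vanishing outside finitely many columns. For $t\in\Gamma(V)$ define $\Sigma t\in V^\kappa$ by $(\Sigma t)(i)=\sum_{c\in D_i}t(c)$.

\begin{lemma}\label{gauge}
\begin{enumerate}
\item A function $t:D\to V$ is in $\Gamma(V)$ if and only if $t\rs e\in V^{(e)}$ for all $e\in\mathcal E$. In that case the support of $\Sigma t$ is in $I$.
\item If $e\in\mathcal E$ and the support of $g\in V^\kappa$ is in $I$ and disjoint from $w_e$, then $g=\Sigma t$ for some $t\in\Gamma(V)$ vanishing on $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the support of $t$ meets infinitely many columns, choosing one point of the support in each gives an infinite $e\in\mathcal E$ on which $t$ is nowhere zero. The rest is immediate.

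(2) Let $Y$ be the support of $g$. For $i\in Y$ choose $c_i\in D_i\setminus e$. We can take $c_i=(Y,i)$ for all but finitely many $i$. Let $t(c_i)=g(i)$, and let $t$ vanish elsewhere.
\end{proof}

Consider structures whose universe is the disjoint union of an $\mathbb F_2$-vector space $V$ and sets $T_e$, $e\in\mathcal E$, equipped with the following.
\begin{itemize}
\item Maps $r_{e,e'}:T_{e'}\to T_e$ for $e\subseteq e'$, forming an inverse system. We write $A=T_\emptyset$, and $T_e(a)$ for the fiber of $T_e$ over $a\in A$.
\item An action of $V^{(e)}$ on $T_e$, simply transitive on each fiber, such that $r_{e,e'}(x+z)=r_{e,e'}(x)+z\rs e$.
\item Maps $s_i:T_{D_i}\to V$ for $i<\kappa$, with $s_i(x+z)=s_i(x)+\sum_{c\in D_i}z(c)$.
\end{itemize}
The signature has predicates for the sorts, and symbols for $0$, $+$, the $r_{e,e'}$ and the $s_i$. For each $e$ and $c\in e$ it also has two binary functions: one adds a vector at coordinate $c$, and the other gives the $c$-th coordinate of the difference of two points in a fiber. Functions take the value $0$ outside their intended domains. This is a finitary signature of size at most $\chi$.

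\begin{defn}
A \emph{section} over $a\in A$ is a family $x=(x_e)_{e\in\mathcal E}$, with $x_e\in T_e(a)$, that is compatible with the maps $r_{e,e'}$. Let $\K_U$ be the class of structures as above in which every $a\in A$ has a section, ordered by the substructure relation.
\end{defn}

For a section $x$ define $g_x\in V^\kappa$ by $g_x(i)=s_i(x_{D_i})$. The points over $a$ are the $x_e+z$, and the structure on them is determined by $V$ and $g_x$. So a model is specified up to isomorphism by $V$, $A$, and one sequence in $V^\kappa$ for each $a\in A$, and these sequences may be arbitrary. By Lemma~\ref{gauge}(1), the sections over $a$ are exactly the families
$$x+t=(x_e+t\rs e)_{e\in\mathcal E},\qquad t\in\Gamma(V),$$
and $g_{x+t}=g_x+\Sigma t$. Thus the class of $g_x$ in $V^\kappa/U$ depends only on $a$.

\begin{thm}\label{example}
$\K_U$ is a $\chi$-tame AEC with amalgamation, joint embedding and arbitrarily large models. For $\mu\geq\chi$, it is $\mu$-stable if and only if $|\mu^\kappa/U|=\mu$.
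\end{thm}
\begin{proof}
A section remains a section in every extension, so $\K_U$ is closed under unions of chains. Coherence and smoothness hold because the order is the substructure relation. A subset $X$ of a model, together with one section over each $a$ lying under a point of $X$, generates a model of size at most $|X|+\chi$. So $\K_U$ is an AEC with $\LS(\K_U)\leq\chi$.

To amalgamate $M_1$ and $M_2$ over $M_0$, take the pushouts of the vector spaces and of the sets $A$, and give each $a$ the sequence of a section, chosen in $M_0$ if $a\in M_0$. This amalgam is disjoint. The model with $V=0$ and $A=\emptyset$ embeds in all others, which gives joint embedding. Clearly there are arbitrarily large models.

\emph{Tameness.} We first observe:
\begin{quote}
$(*)$ Let $M,N\prec\C$ with $M_0=M\cap N\in\K_U$. If $h\in\Aut_{M_0}(\C)$ and $h[N]\cap M=M_0$, then $\mathrm{id}_M\cup h\rs N$ extends to an automorphism of $\C$.
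\end{quote}
Indeed, this map induces a linear isomorphism $V(M)+V(N)\to V(M)+V(h[N])$ and a bijection $A(M)\cup A(N)\to A(M)\cup A(h[N])$. Choose a section over each $a$, in $M_0$ if $a\in M_0$, and otherwise in whichever of $M,N$ contains $a$. The map carries these to sections with corresponding sequences. So it extends to an isomorphism of the generated models, proving $(*)$.

Now let $b,b'$ have the same type over every submodel of $M$ of size at most $\chi$. By a closure argument of length $\omega$, find $N$ of size at most $\chi$ containing $b,b'$ with $M_0=N\cap M\in\K_U$. Take $f\in\Aut_{M_0}(\C)$ with $f(b)=b'$. Disjoint amalgamation over $N$ gives $k\in\Aut_N(\C)$ with $kf[N]\cap M\subseteq N$. Applying $(*)$ to $h=kf$ shows that $b$ and $b'$ have the same type over $M$.

\emph{Lower bound.} Take $M$ of size $\mu$ with $|V(M)|=\mu$. For each $g\in V(M)^\kappa$ there is $a_g\in A(\C)$ having a section with sequence $g$. An automorphism over $M$ sending $a_g$ to $a_{g'}$ produces a section over $a_{g'}$ with sequence $g$, so $g=g'$ modulo $U$. Hence $|\gS(M)|\geq|\mu^\kappa/U|$.

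\emph{Upper bound.} Let $|M|=\mu$ and $V=V(M)$, and write $V(\C)=V\oplus V'$. Decompose a sequence of vectors accordingly as $g=g^0+g^1$. Its \emph{linear type} consists of $g^0$ and the set of linear relations among the entries of $g^1$. Sequences with the same linear type correspond under a linear isomorphism over $V$.

Finite sequences have at most $\mu$ linear types. Hence the vectors of $\C$ realize at most $\mu$ types over $M$. So do the points lying over $A(M)$, as these have the form $y+z$ with $y\in M$ and $z$ finitely supported.

There remain the points $b\in T_e(a)$ with $a\notin M$. Translating a section by a finitely supported $t$, we get a section $x$ over $a$ with $x_e=b$. The linear type of $g_x$ determines the model generated by $M$ and $x$, up to an isomorphism fixing $M$ and respecting $x$. Together with $e$, it therefore determines the type of $b$ over $M$. Fix representatives for $V^\kappa/U$. By Lemma~\ref{gauge}(2) we can change $x$, keeping $x_e=b$, so that $g_x^0$ agrees with a representative outside the finite set $w_e$. Thus these points realize at most
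$$|\mathcal E|\cdot|V^\kappa/U|\cdot\mu\cdot2^\kappa\leq|\mu^\kappa/U|$$
types over $M$.
\end{proof}

\begin{cor}\label{gap}
Let $\kappa$ be measurable and let $U$ be $\kappa$-complete. If $\lambda>\chi$ is a strong limit cardinal of countable cofinality, then $\K_U$ is stable in every cardinal of $[\lambda,\lambda^{+\kappa})$. It is unstable in every $\mu\geq\chi$ of cofinality $\kappa$.
\end{cor}
\begin{proof}
If $\cf(\mu)\neq\kappa$, every function $\kappa\to\mu$ is bounded on a set in $U$, so $|\mu^\kappa/U|\leq\sum_{\beta<\mu}|\beta^\kappa/U|$. This gives stability in $\lambda$, and then inductively in the whole interval.

If $\cf(\mu)=\kappa$, write $\mu$ as the supremum of increasing $\mu_i<\mu$, $i<\kappa$. Given functions $g_\xi:\kappa\to\mu$ for $\xi<\mu$, choose $g(i)\in\mu\setminus\{g_\xi(i):\xi<\mu_i\}$. Then $g$ differs from each $g_\xi$ on a tail, so $|\mu^\kappa/U|>\mu$.
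\end{proof}

Taking $\mu=\lambda^{+\kappa}$, we see that the condition on $\cf(\mu)$ in Theorem~\ref{transfer} cannot be dropped when there is a measurable cardinal. Nor does the spectrum of $\K_U$ have the form in Corollary~\ref{spectrum}.

The example also has a gap in $\underline\chi$. This is the class of regular $\delta$ for which, in some stability cardinal, there are no splitting chains of length $\delta$ in Shelah's sense. It contains $\aleph_0$ by Theorem~\ref{omega}, and all large regular cardinals by Corollary~\ref{base}. It omits $\kappa$, since otherwise \cite[5.5]{vas16}, the version of Proposition~\ref{limit} for Shelah's splitting, would give stability in a cardinal of cofinality $\kappa$.

\section{\large\textnormal{BELOW THE FIRST MEASURABLE}}

We finish by showing that, given enough indiscernibles, a measurable cardinal is the only obstruction to superstability. We use standard facts from \cite{kanamori}. A Ramsey cardinal $\Theta$ is inaccessible and satisfies $\Theta\to(\Theta)^{<\omega}_\gamma$ for all $\gamma<\Theta$. A measurable cardinal is a limit of Ramsey cardinals. If a set $Y$ carries a countably complete nonprincipal ultrafilter, there is a measurable cardinal $\leq|Y|$.

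\begin{thm}\label{nomeas}
Let $\K$ be $\chi$-tame and stable in some $\lambda\geq\chi$ with $\lambda^{\aleph_0}>\lambda$. Suppose that no cardinal $\leq\chi$ is measurable, and that there is a Ramsey cardinal $\Theta>\lambda$. Then there is $\theta<\Theta$ such that $\K$ is stable in every $\mu\geq\theta$.
\end{thm}

We keep these hypotheses until the proof is complete, and call a model \emph{small} if its size is less than $\Theta$. The plan is to build one universal chain of Ehrenfeucht--Mostowski models over which every type depends on finitely many indices, and then to apply Lemma~\ref{onechain}.

A \emph{seed} is a triple $d=(N,N',r)$ with $N,N'\in\K_\lambda$, $N'$ universal over $N$, and $r\in\gS(N')$. It is \emph{in} $M$ if $N'\prec M$. In that case $d|M$ denotes the extension of $r$ to $M$ that does not split over $N$, if there is one; it is unique by Lemma~\ref{unique}. Call $d$ \emph{extendible} if $d|M$ exists for all small $M\succ N'$. Then $d|P$ is defined for every small $P$ by restriction, and
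$$f[d|P]=d|f[P]\quad\text{for }f\in\Aut_N(\C).$$

There are at most $2^\lambda$ seeds up to isomorphism. So there is a regular $\rho$ with $\lambda<\rho<\Theta$ such that every failure of extendibility is witnessed by a model of size less than $\rho$. By Fact~\ref{facts}(2), if $d$ is in a $\rho$-saturated $M$ and $d|M$ exists, then $d$ is extendible.

Put $\theta=2^\rho$ and $\nu=\beth_{(2^\lambda)^+}$. Both are below $\Theta$. The class is $\theta$-stable by Fact~\ref{facts}(3), and each set of size $\theta$ lies in a $\rho$-saturated model of size $\theta$.

The first lemma is the familiar convergence of Morley sequences; compare \cite{bova}.

\begin{lemma}\label{converge}
Let $(P_\xi)_{\xi<\nu}$ be a universal chain of small models, let $d$ be an extendible seed in $P_0$, and let $b_\xi\in P_{\xi+1}$ realize $d|P_\xi$. If all the $b_\xi$ have the same type over a small model $Q$, that type is $d|Q$.
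\end{lemma}
\begin{proof}
Suppose not. By tameness we may assume $|Q|\leq\lambda$, and we regard $Q$ as a tuple. Let $b'$ realize $d|Q$. The orbits $O$ of $(b_0,Q)$ and $O'$ of $(b',Q)$ under $\Aut(\C)$ are distinct. Choose $f_\xi\in\Aut_{P_\xi}(\C)$ with $Q_\xi=f_\xi[Q]\subseteq P_{\xi+1}$. Then
$$(b_\zeta,Q_\xi)\in O\ \text{ for }\zeta<\xi,\qquad (b_\zeta,Q_\xi)\in O'\ \text{ for }\zeta>\xi.$$
This is an order property of length $\beth_{(2^\lambda)^+}$ for tuples of length at most $\lambda$. By Shelah's presentation theorem and Morley's omitting types theorem, there are sequences with the same property indexed by any linear order (see \cite[Section 4]{sh394}). Take an order of size greater than $\lambda$ with a dense subset $I_0$ of size $\lambda$. The $b_i$ then have distinct types over a model of size $\lambda$ containing the $Q_j$, $j\in I_0$, contradicting $\lambda$-stability.
\end{proof}

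Let $\Lambda$ be the ordinal $\theta\cdot\theta$. A \emph{$\Lambda$-order} is a disjoint union of possibly empty linear orders, one for each \emph{color} $\alpha<\Lambda$. Embeddings preserve colors and the order within each color. For $Y\subseteq\Lambda$ and a linear order $L$, the $\Lambda$-order $Y\times L$ has a copy of $L$ in each color from $Y$. We identify $Y$ with $Y\times\{0\}$; in particular, each ordinal $\gamma\leq\Lambda$ is a $\Lambda$-order.

\begin{defn}
A \emph{blueprint} is a functor $F$ from finite $\Lambda$-orders to $\K_\theta$ with strong embeddings. We extend it to all $\Lambda$-orders by directed colimits. We write $F\leq G$ when a natural family of strong embeddings $F(J)\to G(J)$ is given.
\end{defn}

We treat these embeddings, and those induced by inclusions of $\Lambda$-orders, as inclusions. Note that $|F(J)|\leq\theta+|J|$. The next lemma is where the absence of measurable cardinals is used.

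\begin{lemma}\label{shift}
Let $F$ be a blueprint, let $Y\subseteq\Lambda$ have size at most $\chi$, and let $p\in\gS(F(Y\times\Z))$. For $X\subseteq Y$ let $\sigma_X$ be the automorphism of $F(Y\times\Z)$ induced by adding $1$ in each color from $X$. Then $\sigma_{Y\setminus w}[p]=p$ for all sufficiently large finite $w\subseteq Y$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the set of $X\subseteq Y$ such that $\sigma_{X'}[p]=p$ for every $X'\subseteq X$. It is closed under subsets and finite unions. We claim that for every partition $(Y_n)_{n<\omega}$ of $Y$, some $\bigcup_{n\geq k}Y_n$ is in $\mathcal J$.

Let $\theta_1=\theta^{+\omega}$. By Theorem~\ref{transfer}, $\K$ is $\theta_1$-stable. Order $T=\theta_1^{<\omega}$ linearly, order $T\times\Z$ lexicographically, and put $J=Y\times(T\times\Z)$. For $\eta\in\theta_1^\omega$ define $j_\eta:Y\times\Z\to J$ by
$$j_\eta(\alpha,m)=(\alpha,(\eta\rs n,m))\quad\text{for }\alpha\in Y_n,$$
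and extend $F(j_\eta)[p]$ to $q_\eta\in\gS(F(J))$.

By Corollary~\ref{base}, for each $q\in\gS(F(J))$ there is $T_q\subseteq T$ of size at most $\lambda$ such that $q$ does not split over $F(Y\times(T_q\times\Z))$. At most $\lambda^{\aleph_0}\leq\theta$ branches have infinitely many initial segments in a given $T_q$. There are at most $\theta_1$ types $q$, and more than $\theta_1$ branches. So there are $\eta$ and $k$ with $\eta\rs n\notin T_{q_\eta}$ for all $n\geq k$.

For $X\subseteq\bigcup_{n\geq k}Y_n$, let $\tau$ be the automorphism of $J$ that adds $1$ on $j_\eta[X\times\Z]$ and fixes all other points. It fixes $Y\times(T_{q_\eta}\times\Z)$ pointwise, so $F(\tau)[q_\eta]=q_\eta$ by nonsplitting. Pulling back along $j_\eta$ gives $\sigma_X[p]=p$. This proves the claim.

If $\mathcal J$ contained no cofinite set, there would be a nonprincipal ultrafilter on $Y$ disjoint from $\mathcal J$. By the claim it would contain a piece of every countable partition, and so be countably complete. This is impossible, as $|Y|\leq\chi$.
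\end{proof}

Blueprints with saturated finitely generated models appear in \cite{grvas}. We need, in addition, realizations of types that survive every later enlargement of the blueprint. The Ramsey cardinal provides them, by letting us find indiscernibles inside an actual Morley sequence.

\begin{lemma}\label{enlarge}
For every blueprint $F$ there is a blueprint $G\geq F$ such that:
\begin{enumerate}
\item $G(u)$ is $\rho$-saturated for every finite $u$.
\item If $\gamma<\Lambda$, $w\subseteq\gamma$ is finite, and $d$ is an extendible seed in $F(w)$, then there is $b\in G(w\cup\{\gamma\})$ which, for every blueprint $H\geq G$, realizes $d|H(\gamma)$ in $H(\gamma+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place $F(\Lambda\times\Theta)$ in $\C$. Choose a universal chain $(P_\xi)_{\xi<\Theta}$ of small models with $F(\Lambda\times\xi)\prec P_\xi$. For each extendible seed $d$ in $P_\xi$, choose $b(d,\xi)\in P_{\xi+1}$ realizing $d|P_\xi$.

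For finite $v\subseteq\Lambda\times\Theta$ choose, by induction on $|v|$, a $\rho$-saturated $G_v\in\K_\theta$ that contains $F(v)$ and each $G_u$ with $u\subsetneq v$. We also require $b(d,\xi)\in G_v$ whenever $\xi$ is the second coordinate of a point of $v$ and $d$ is an extendible seed in $F(v\cap(\Lambda\times\xi))$. This is possible since $\theta^\lambda=\theta$. Fix a bijection of each $G_v$ with $\theta$.

Let $s,s'\subseteq\Theta$ be finite sets of the same size. The increasing bijection $\xi\mapsto\xi'$ between them induces a correspondence $v\mapsto v'$ between the finite subsets of $\Lambda\times s$ and of $\Lambda\times s'$. It also induces isomorphisms $F(v)\to F(v')$, and hence a correspondence $d\mapsto d'$ of seeds. Call $s$ and $s'$ equivalent if the bijections $G_v\to G_{v'}$ given by the enumerations
\begin{itemize}
\item are isomorphisms extending the maps $F(v)\to F(v')$,
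\item commute with the inclusions $G_u\subseteq G_v$ for $u\subseteq v$, and
\item send each of the elements $b(d,\xi)$ required above to $b(d',\xi')$.
\end{itemize}
There are at most $2^\theta$ equivalence classes. So there is $X\subseteq\Theta$ of size $\Theta$ in which any two finite subsets of the same size are equivalent.

Take consecutive intervals $X_\alpha$, $\alpha<\Lambda$, of $X$, each of order type $\nu$, and put $J=\bigcup_\alpha\{\alpha\}\times X_\alpha$. Every finite $\Lambda$-order embeds in $J$. Every isomorphism between finite suborders of $J$ is induced by the increasing bijection between their projections to $X$. Hence the $G_v$, for finite $v\subseteq J$, define a blueprint $G\geq F$ satisfying (1).

For (2), identify $w$ with a copy in $J$. The elements $b(d,\xi)\in G(w\cup\{(\gamma,\xi)\})$, for $\xi\in X_\gamma$, are the images of a single $b\in G(w\cup\{\gamma\})$. Given $H\geq G$, put $L=\{\gamma\}\times X_\gamma$ and embed $H(\gamma\cup L)$ in $\C$ over $G(w\cup L)$. By functoriality, each $b(d,\xi)$ has the same type over $H(\gamma)$ as $b$ has in $H(\gamma+1)$. By Lemma~\ref{converge}, applied to $(P_\xi)_{\xi\in X_\gamma}$, this type is $d|H(\gamma)$.
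\end{proof}

\begin{proof}[Proof of Theorem~\ref{nomeas}]
For a $\Lambda$-order $J$, obtain $J^+$ by adding, in every color $\alpha<\Lambda$, the negative integers at the bottom and the positive integers at the top. If $F$ is a blueprint then so is $F^+(J)=F(J^+)$, and $F\leq F^+$.

Define an increasing sequence of blueprints $(F_\zeta)_{\zeta\leq\rho}$. Let $F_0$ be constant, obtain $F_{\zeta+1}$ by applying Lemma~\ref{enlarge} to $F_\zeta^+$, and take colimits at limit stages. Place $F_\rho(\Lambda)$ in $\C$, and write $M_Y=F_\rho(Y)$ for $Y\subseteq\Lambda$. These models have size $\theta$. Since $\rho$ is regular, $M_w$ is $\rho$-saturated for finite $w$. Fix $\gamma\leq\Lambda$.

\emph{Step 1: if $p,q\in\gS(M_\gamma)$ agree on $M_w$ for all finite $w\subseteq\gamma$, then $p=q$.} By tameness it suffices to compare them on $F_\zeta(Y)$, for $\zeta<\rho$ and $Y\subseteq\gamma$ of size at most $\chi$. We have
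$$F_\zeta(Y)\prec F_\zeta(Y\times\Z)\prec F_\zeta^+(Y)\prec M_\gamma.$$
By Lemma~\ref{shift} there is a finite $w\subseteq Y$ such that $\sigma_{Y\setminus w}$ fixes the restrictions of both $p$ and $q$ to $F_\zeta(Y\times\Z)$. This automorphism carries $F_\zeta(Y)$ onto
$$F_\zeta\big((w\times\{0\})\cup((Y\setminus w)\times\{1\})\big)\prec F_\zeta^+(w)\prec M_w.$$
The two types agree there, so they agree on $F_\zeta(Y)$.

\emph{Step 2: each $p\in\gS(M_\gamma)$ equals $d|M_\gamma$ for an extendible seed $d$ in some $M_w$, with $w\subseteq\gamma$ finite.} There are a finite $w$ and $N\prec M_w$ in $\K_\lambda$ such that $p\rs M_v$ does not split over $N$ for any finite $v$ with $w\subseteq v\subseteq\gamma$. Otherwise we could choose increasing finite sets $w_n$ and a universal chain $N_n\prec M_{w_n}$ in $\K_\lambda$, with $N_{n+1}$ containing witnesses for splitting over $N_n$, contrary to Lemma~\ref{weak}.

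Take $N'\prec M_w$ in $\K_\lambda$ universal over $N$, and let $d=(N,N',p\rs N')$. Then $p\rs M_v=d|M_v$ for all $v$ as above. In particular $d$ is extendible, and $p=d|M_\gamma$ by Step 1.

\emph{Step 3.} The seed $d$ of Step 2 lies in $F_\zeta(w)$ for some $\zeta<\rho$. So for $\gamma<\Lambda$, Lemma~\ref{enlarge}(2) shows that $M_{\gamma+1}$ realizes every type over $M_\gamma$. The chain $(M_\gamma)_{\gamma\leq\Lambda}$ is continuous, and by Fact~\ref{facts}(1) the chain $(M_{\theta\cdot i})_{i<\theta}$ is universal.

Let $\delta\leq\theta$ be regular. By Step 2, no type over $M_{\theta\cdot\delta}$ splits over all $M_{\theta\cdot i}$, $i<\delta$. Lemma~\ref{onechain} gives $\LC(\theta,\delta)$. Stability in every $\mu\geq\theta$ now follows by induction, from Fact~\ref{facts}(3) and Proposition~\ref{limit} with $\theta$ in place of $\lambda$.
\end{proof}

\begin{cor}
Let $(S)$ be the following statement: for every $\chi$, each $\chi$-tame AEC with a monster model that is stable in some $\lambda\geq\chi$ with $\lambda^{\aleph_0}>\lambda$ is stable in all sufficiently large cardinals.
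\begin{enumerate}
\item If there is a proper class of Ramsey cardinals, $(S)$ holds if and only if there is no measurable cardinal.
\item If the existence of a measurable cardinal is consistent, $(S)$ is independent of ZFC.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) combines Corollary~\ref{gap} and Theorem~\ref{nomeas}. For (2), let $\kappa$ be the least measurable cardinal. Then $(S)$ fails by Corollary~\ref{gap}. It holds in $V_\kappa$, which is a model of ZFC with a proper class of Ramsey cardinals and no measurable cardinal.
\end{proof}

Some questions remain. We do not know whether the Ramsey cardinal in Theorem~\ref{nomeas} is needed, or whether one can take $\theta=\lambda$ there; Theorem~\ref{countable} settles both points for $\chi=\aleph_0$. Nor do we know whether $\lambda'$ in Corollary~\ref{spectrum} can always be taken to be the first stability cardinal.

\end{document}
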